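\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\Qlb}{\overline{\mathbf Q}_\ell}
\newcommand{\cO}{\mathcal O}
\newcommand{\fo}{\mathfrak o}
\newcommand{\bff}{\mathbf f}
\newcommand{\bfg}{\mathbf g}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bfb}{\mathbf b}
\newcommand{\wh}{\widehat}
\newcommand{\ot}{\otimes}
\newcommand{\x}{\times}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
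\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}

\title[The exact divisibility of Yoshida lifts]{Bessel periods and the exact divisibility of Yoshida lifts by a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the $\lambda$-adic valuation of the Yoshida lift of a pair of elliptic newforms. The formula applies to primes dividing the level, to primes above $2$, to primes at least half the weight, and to ordinary primes in every weight. At Eisenstein primes we find a correction which comes from a Saito--Kurokawa lift, and we show by an example that it can make the Yoshida lift vanish modulo $\lambda$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

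Two elliptic newforms which transfer to the same definite quaternion algebra give rise to a Siegel modular form of degree two, an explicit combination of theta series of quaternary lattices. The construction is due to Yoshida \cite{Yo}, and B\"ocherer and Schulze-Pillot \cite{BS} proved its non-vanishing in square-free level. For the applications to Selmer groups in \cite{AK} and \cite{BDS}, one needs to know that the lift is not divisible by a given prime. After a conditional result of Jia \cite{Jia}, Hsieh and Namikawa \cite{HN} proved this for primes which are large, prime to the level and residually irreducible. In this paper we (i) weaken each of these three restrictions, and (ii) find the exact valuation of the lift at Eisenstein primes, where the non-vanishing turns out to be false in general.

We first fix the setting, which is that of \cite{HN}. Let $D$ be the definite quaternion algebra over $\Q$ of discriminant $N^-$. For $i=1,2$, let $f_i$ be a newform of weight $2k_i+2$ on $\Gamma_0(N_i)$, where $k_1\ge k_2\ge0$, $N_i=N^-N_i^+$ and $(N^-,N_i^+)=1$. Let $N=N^-N^+$ be the least common multiple of $N_1$ and $N_2$. Let $\bff_i$ be the newform on $D^\x$ attached to $f_i$, and let $\theta=\theta_{\bff_1\ot\bff_2}=\sum_S\bfa(S)q^S$ be the Yoshida lift, of weight $\Sym^{2k_2}\ot\det^{k_1-k_2+2}$. We assume throughout the condition on Atkin--Lehner signs
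\begin{equation}\tag{LR}\label{LR}
\epsilon_q(f_1)=\epsilon_q(f_2)\quad\text{whenever }\ord_qN_1=\ord_qN_2>0,
\end{equation}
without which $\theta=0$. Let $r$ be the number of primes $q$ with $\ord_qN_1=\ord_qN_2>0$.

Let $\lambda$ be a place of $\overline\Q$ above a prime $\ell$, let $v$ be its valuation, and let $\bar\rho_i$ be the semisimple residual representation of $f_i$ over $\overline\F_\ell$. Write $v(\theta)$ for the least valuation of a Fourier coefficient. Each coefficient is a weighted sum of values of harmonic polynomials at lattice vectors. We call these values the \emph{terms} of $\theta$, and we let $\mu$ be their least valuation (see \S\ref{SS:Fourier} for both definitions). The difference $v(\theta)-\mu$ does not depend on the scaling of $\bff_1$ and $\bff_2$. If $\ell\nmid N$ or $k_i=0$, there is also a standard scaling of $\bff_i$, which we call \emph{primitive} (\S\ref{SS:forms}). In these terms, \cite[Theorem A]{HN} says that $v(\theta)=0$ for primitive $\bff_i$, provided that
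\begin{equation}\label{E:HN}
\ell>2k_1,\qquad \ell\nmid 2N,\qquad \bar\rho_1\text{ and }\bar\rho_2\text{ are irreducible}.
\end{equation}
We know of no published improvement for these lifts. An analogue for odd orthogonal groups is due to Zhang \cite{Zh}.

Define the non-negative numbers
\[
e_i=\min\bigl\{v\bigl(a_p(f_i)-p^{k_i}(1+p)\bigr)\ :\ p\nmid \ell N\text{ prime},\ p\in(\Z_\ell^\x)^2\bigr\}.
\]
They are finite by Deligne's bound. By the Chebotarev theorem and Frobenius reciprocity, $e_i>0$ forces $\bar\rho_i$ to be a twist of $1\oplus\omega$, where $\omega$ is the cyclotomic character modulo $\ell$. In particular $e_i=0$ if $\bar\rho_i$ is irreducible. In place of \eqref{E:HN} we consider the following conditions.
\begin{itemize}
\item[(W)] Either $\ell>k_1$, or else $\ell\nmid N$ and $a_\ell(f_i)$ is a $\lambda$-adic unit for each $i$ with $k_i\ge\ell$.
\item[(E)] $e_1=e_2=0$. If $\ell=2$, then in addition at least one $\bar\rho_i$ is irreducible and is not induced from an imaginary quadratic field.
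\end{itemize}

\begin{thmA}\label{TA}
Assume {\rm(W)} and {\rm(E)}. Then
\[v(\theta)=v(2^r)+\mu,\]
and this valuation is attained by $\bfa(S)$ for infinitely many inequivalent primitive $S$. If $\ell\nmid N$ and the $\bff_i$ are primitive, then $\mu=0$, so that $2^{-r}\theta$ is $\lambda$-integral and nonzero modulo $\lambda$.
\end{thmA}

When $\ell>k_1$, any power of $\ell$ may divide the levels. For newforms of weights $2$ and $4$, condition (W) holds at every prime. The next theorem has no restriction on the size of $\ell$. Let $\theta^{[\ell]}$ be the part of $\theta$ supported on the $S$ with $\ell\nmid\det(2S)$, and let $\mu^{[\ell]}$ be the least valuation of its terms.

\begin{thmA}\label{TB}
Let $\lambda$, the weights and the levels be arbitrary.
\begin{enumerate}
\item If {\rm(E)} holds, then $v(\theta^{[\ell]})=v(2^r)+\mu^{[\ell]}$.
\item If {\rm(E)} holds, $\ell\nmid N$, $k_2=0$ and the $\bff_i$ are primitive, then $2^{-r}\theta$ is $\lambda$-integral. It is nonzero modulo $\lambda$ if and only if some term of $\theta$ is.
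\item In all cases,
\[-v(24)\le v(\theta)-v(2^r)-\mu\le e_1+e_2+c,\]
where $c=0$ under {\rm(W)}, and $c=v\bigl(\ell^{2k_1}(2k_1)!\bigr)$ otherwise.
\end{enumerate}
\end{thmA}

Our third theorem makes no assumption on the Galois representations. If $k_i=0$, put $\delta_i=\min_{g,g'}v(\bff_i(g)-\bff_i(g'))$, which measures how close $\bff_i$ is to a constant. If $k_i>0$, put $\delta_i=0$. For a form $\bfg$ on $D^\x$ of the same weight as $\bff_1$, let $\theta_{\bfg\ot1}$ be the lift of Saito--Kurokawa type formed from $\bfg$ and the constant function. Let $\mathcal W(\bfg)$ be the Waldspurger lift of $\bfg$, a ternary theta series of weight $k_1+\frac32$ (\S\ref{SS:Eis}).

\begin{thmA}\label{TC}
Let $\ell\ge5$. Suppose either that $k_1=0$, or that $\ell\nmid N$ and $\ell>k_1+1$. Let the $\bff_i$ be primitive.
\begin{enumerate}
\item If $k_2>0$, then $v(\theta)=0$.
\item If $k_2=0$ and $\bfg=\bff_1\bff_2$ is the pointwise product, then
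\[v(\theta)=\min\{\delta_1+\delta_2,\ v(\theta_{\bfg\ot1})\}.\]
For square-free $N$ one has $v(\theta_{\bfg\ot1})=v(\mathcal W(\bfg))$.
\end{enumerate}
\end{thmA}

Thus, for $\ell\ge5$, the irreducibility in \eqref{E:HN} is unnecessary when $k_2>0$. It cannot be dropped when $k_2=0$: there is a Yoshida lift of level $389$ which vanishes modulo a prime above $97$ (Example~\ref{Ex389}). For primitive $\bff_i$, the bound $\ell>k_1$ is sharp: for every $\ell\ge7$ other than $11$ there is a pair with $k_1=\ell$ and both $\bar\rho_i$ irreducible whose lift vanishes modulo $\lambda$ (Example~\ref{ExSharp}). The extra condition at $\ell=2$ cannot be dropped either (Example~\ref{Ex2}).

The proofs follow the strategy of \cite{HN}: a Bessel period of $\theta$ is a combination of Fourier coefficients, and it factors as a product of two toric periods. We extend this factorization from the middle component of $\Sym^{2k_2}$ to all of its components, which is needed when $\ell$ divides $N$ or is small. The valuation of the toric periods is found by the method of Vatsal \cite{Va}, who treated weight two and introduced the invariant $\delta_i$. It rests on the theorem of Cornut and Vatsal \cite{CV} on CM points. The method was carried to higher weight in \cite{CH} and \cite{Hu} under hypotheses like \eqref{E:HN}; see also \cite{BHKO} for CM forms. To turn the resulting upper bound into an equality, we determine the lattice spanned by the harmonic polynomials, and we show that the denominators caused by automorphisms of lattices cancel at $2$ and $3$.

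Some cases are not settled here. If (W) fails and (E) holds, we do not know whether $v(\theta)=v(2^r)+\mu$ is always true. If (E) fails outside the range of Theorem~\ref{TC}, we have only the bounds of Theorem~\ref{TB}(3). We do not treat lifts of Hilbert modular forms over real quadratic fields, whose non-vanishing in characteristic zero is proved in \cite{HN2}.

In \S\ref{S:not} we collect facts on quaternionic forms. The lift and its terms are studied in \S\ref{S:lift}, and the Bessel period formula is proved in \S\ref{S:Bessel}. The upper bound for $v(\theta)$ is obtained in \S\ref{S:toric}. The lower bound, the theorems and the examples are in \S\ref{S:main}.

\section{Notation and definitions}\label{S:not}

\subsection{}
Fix an isomorphism $\C\simeq\Qlb$ inducing $\lambda$. Let $\cO$ be the valuation ring of $\Qlb$, and write $\lambda$ also for its maximal ideal. For an abelian group $M$ put $\wh M=M\ot\wh\Z$ and $M_q=M\ot\Z_q$. A superscript $(q)$ means that the component at $q$ is omitted. We write $x\mapsto x^*$, $\Tr$ and $\Nr$ for the main involution, the reduced trace and the reduced norm of $D$, and $D^1$ for the kernel of $\Nr$.

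\subsection{Orders and embeddings}
For $q\nmid N^-$ identify $D_q$ with ${\rm M}_2(\Q_q)$. Let $R_i$ be the standard Eichler order of level $N_i^+$, and put $R=R_1\cap R_2$. For $q\mid N^+$ put $\eta_q=\sm{0}{1}{-q^n}{0}$ with $n=\ord_qN$, and for $q\mid N^-$ let $\eta_q$ be a uniformizer of $D_q$. These elements normalize $\wh R$. We have $\wh D^\x=D^\x\wh D^1\wh R^\x$. By strong approximation, $D^1D_q^1$ is dense in $\wh D^1$ for $q\nmid N^-$.

We use two standard facts on optimal embeddings of a quadratic $\Z_q$-order $\fo$ into $R_q$ (\cite[II.3]{Vi}, \cite[\S2]{Hi}).
\begin{itemize}
\item[(O1)] If $q\nmid N$, they form one class under conjugation by $R_q^\x$. Suppose that $q\mid N$ and that $\fo$ is \'etale. Then embeddings exist exactly when $\fo$ is split (for $q\mid N^+$) or non-split (for $q\mid N^-$). They form two classes, which are exchanged by $\eta_q$ and have conjugate images.
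\item[(O2)] If $q^2\nmid N$, any two of them are conjugate under the normalizer of $R_q$.
\end{itemize}

\subsection{Modular forms and their $\ell$-adic avatars}\label{SS:forms}
Let $W_k=\Qlb[X,Y]_{2k}$, with the action $\tau(g)w=(\det g)^{-k}w((X,Y)g)$ and the basis $\bfm_j=X^{k+j}Y^{k-j}$, $|j|\le k$. An invariant pairing is given by $\pair{\bfm_j}{\bfm_{-j}}=(-1)^{k+j}\binom{2k}{k+j}^{-1}$, the other products being zero. We let $D_\ell^\x$ act through an isomorphism $D\ot\Qlb\simeq{\rm M}_2(\Qlb)$.

In this subsection $(f,\bff,k,e)$ stands for $(f_i,\bff_i,k_i,e_i)$. The newform $\bff:\wh D^\x\to W_k$ satisfies $\bff(\gamma gu)=\tau(\gamma)\bff(g)$ for $\gamma\in D^\x$ and $u\in\wh\Q^\x\wh R_i^\x$. For $p\nmid N$,
\begin{equation}\label{E:Hecke}
\sum_{h}\bff(gh)=p^{-k}a_p(f)\,\bff(g),\qquad h\in R_p^\x\diag(p,1)R_p^\x/R_p^\x .
\end{equation}
Its Atkin--Lehner eigenvalue $\epsilon_q(\bff)$ equals $\epsilon_q(f)$ up to a sign depending only on $q$. We put $\epsilon_q(\bff)=1$ for $q\nmid N_i$.

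For $w\in W_k$ define
\[\bff_w(g)=\pair{\tau(g_\ell)w}{\bff(g)}.\]
This is a continuous function on the compact space $D^\x\wh\Q^\x\backslash\wh D^\x$, with values in a finite extension of $\Q_\ell$. It satisfies $\bff_w(gu)=\bff_{\tau(u_\ell)w}(g)$ for $u\in\wh R^\x$. It is nonzero for $w\ne0$, because $W_k$ is irreducible under $R_\ell^\x$. Put
\[
\mu_i(w)=\min_g v(\bff_w(g)),\qquad \nu_i(w)=\min_{g,\ h\in\wh D^1}v\bigl(\bff_w(gh)-\bff_w(g)\bigr).
\]
Both functions of $w$ are $R_\ell^\x$-invariant and satisfy the ultrametric inequality.

\begin{lm}\label{L:nu}
We have $\mu_i(w)\le\nu_i(w)\le\mu_i(w)+e$.
\end{lm}
\begin{proof}
The first inequality is clear. Let $p\nmid\ell N$ be a square in $\Z_\ell$, and let $h$ be as in \eqref{E:Hecke}. Then $\Nr h\in\Q_{>0}\cdot\wh\Z^{(\ell)\x}(\Z_\ell^\x)^2$, so $gh\in D^\x g\wh D^1\wh R^{(\ell)\x}\Z_\ell^\x$. Hence $v(\bff_w(gh)-\bff_w(g))\ge\nu_i(w)$. Summing over $h$, we find that $(p^{-k}a_p(f)-1-p)\bff_w(g)$ has valuation at least $\nu_i(w)$ for every $g$.
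\end{proof}

Suppose that $\ell\nmid N$, and let $D_\ell^\x$ act through $R_\ell={\rm M}_2(\Z_\ell)$. We call $\bff$ \emph{primitive} if the minimum of $\mu_i$ on $\cO[X,Y]_{2k}$ is $0$. For $\ell>2k$ the pairing is perfect on this lattice, and this is the normalization of \cite[\S5.1]{HN}. For $k=0$ the definition makes sense for every $\ell$.

\begin{lm}\label{L:good}
Suppose that $\ell\nmid N$ and that $\bff$ is primitive.
\begin{enumerate}
\item If $\ell>k$ or $v(a_\ell(f))=0$, then $\mu_i(\bfm_0)=0$.
\item If $2k\ge\ell$ and $v(a_\ell(f))>0$, then $\mu_i(X^{2k})>0$.
\item If $0<k<\ell-1$, then $\nu_i(\bfm_0)=0$.
\end{enumerate}
\end{lm}
\begin{proof}
Let $\ell>k$. By the Vandermonde determinant, the translates $X^k(Y+tX)^k$ and $(X+tY)^kY^k$ of $\bfm_0$, for $0\le t<\ell$, span $\cO[X,Y]_{2k}$. This gives (1) in this case.

Next we prove (3). If $\nu_i(\bfm_0)>0$, then $\nu_i>0$ on $\cO[X,Y]_{2k}$. So for some $g$ the map $L(w)=\bff_w(g)\bmod\lambda$ is a nonzero $\SL_2(\F_\ell)$-invariant linear form. Applying $L$ to the translates above gives $L(\bfm_j)=0$ for $j\neq0$. Applying it to $X^{k-1}(Y+X)^{k+1}$ then gives $(k+1)L(\bfm_0)=0$. Thus $L=0$, a contradiction.

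For the remaining assertions we may assume $k\ge1$. We use \eqref{E:Hecke} at $p=\ell$, as in \cite[\S4]{BG}. Take representatives $h_\kappa=\kappa\diag(\ell,1)$ with $\kappa\in\SL_2(\Z_\ell)$. The vectors $u_\kappa=(1,0)\kappa^{-1}$ represent $\mathbf P^1(\F_\ell)$, and $\tau(h_\kappa)^{-1}w=\ell^{-k}w((X,\ell Y)\kappa^{-1})$. Therefore
\begin{equation}\label{E:Tl}
a_\ell(f)\,\bff_w(g)\equiv\sum_\kappa w(u_\kappa)\,\bff_{X^{2k}}(gh_\kappa)\pmod\lambda\qquad(w\in\cO[X,Y]_{2k}).
\end{equation}
If $2k\ge\ell$, some $w$ vanishes at all but exactly one point of $\mathbf P^1(\F_\ell)$, and (2) follows.

If $a_\ell(f)$ is a unit, then \eqref{E:Tl} shows that $\mu_i(X^{2k})=0$, and that $\bff_w$ modulo $\lambda$ depends only on the function defined by $w$ on $\F_\ell^2$. The translates of the function $y\mapsto y^k$ on $\F_\ell$ span a nonzero representation of an $\ell$-group in characteristic $\ell$. It has a nonzero fixed vector, so it contains the constants. Hence, as a function on $\F_\ell^2$, the monomial $X^{2k}$ is a combination of the $X^k(Y+tX)^k$. This proves $\mu_i(\bfm_0)=0$.
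\end{proof}

\section{Yoshida lifts}\label{S:lift}

\subsection{The harmonic polynomials}
Put $u_i=(X_i,Y_i)$, and let $[\ ,\ ]$ be the determinant of two row vectors. For $x=(x_1,x_2)\in{\rm M}_2(\Qlb)^2$ and $0\le\alpha\le2k_2$, the polynomials of \cite[\S3.6]{HN} can be written as
\[
P^\alpha(x)=[u_1x_1,u_1x_2]^{k_1-k_2}\,[u_2,u_1x_1]^{\alpha}\,[u_2,u_1x_2]^{2k_2-\alpha}\in W_{k_1}\ot W_{k_2}.
\]
The following properties are immediate. Here $E_1=\diag(1,0)$ and $E_2=\diag(0,1)$.
\begin{itemize}
\item[(P1)] $P^\alpha(axd^{-1})=(\det a/\det d)^{k_1}\,(\tau(a)\ot\tau(d))P^\alpha(x)$.
\item[(P2)] For $\kappa\in\GL_2(\cO)$, the vector $P^\alpha((x_1,x_2)\kappa)$ is an $\cO$-linear combination of the $P^{\alpha'}(x)$, with coefficients independent of $x$.
\item[(P3)] $P^{k_2+j}(E_1,E_2)=\pm\,\bfm_j\ot\bfm_{-j}$ for $|j|\le k_2$.
\end{itemize}

\subsection{The Fourier expansion}\label{SS:Fourier}
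Choose representatives $y_I\in\wh D^1$ of $D^\x\backslash\wh D^\x/\wh R^\x$. Put $L_{IJ}=D\cap y_I\wh Ry_J^{-1}$ and $w_I=\sharp L_{II}^\x$, a divisor of $24$. For $x\in D^2$ let $S_x$ be the matrix of the binary form $\Nr(sx_1+tx_2)$. The Fourier coefficients of the lift are $\bfa(S)=\sum_\alpha\bfa^\alpha(S)\binom{2k_2}{\alpha}X^\alpha Y^{2k_2-\alpha}$, where
\begin{equation}\label{E:FC}
\bfa^\alpha(S)=\sum_{I,J}\frac{2}{w_Iw_J}\sum_{x\in L_{IJ}^2,\ S_x=S}\pair{P^\alpha(x)}{\bff_1(y_I)\ot\bff_2(y_J)}.
\end{equation}
The same formula defines the lift of any pair of forms of level $\wh R^\x$. We put $v(\bfa(S))=\min_\alpha v(\bfa^\alpha(S))$. This is the integral structure given by divided powers, and for $\ell>2k_2$ it is the usual one. The pairings in \eqref{E:FC} are the \emph{terms} of $\theta$. By (P1) they are unchanged if we change the isomorphism $D\ot\Qlb\simeq{\rm M}_2(\Qlb)$ and transport the $\bff_i$ accordingly.

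We need the adelic form of \eqref{E:FC}. Let $\mathcal Y=(\wh D^\x\x\wh D^\x)/\wh\Q^\x(\wh R^\x\x\wh R^\x)$, with $\wh\Q^\x$ embedded diagonally. For $z\in D^2$ and $m\in\Q_{>0}$ put
\begin{align*}
\mathcal E(z,m)&=\{[g_1,g_2]\in\mathcal Y:\ g_1^{-1}zg_2\in\wh R^2,\ \Nr g_1/\Nr g_2\in m\wh\Z^\x\},\\
H_z&=\{(a,d)\in D^\x\x D^\x:\ \Nr a=\Nr d,\ azd^{-1}=z\}/\Q^\x .
\end{align*}
If $\Gamma_g$ is the stabilizer of $g=[g_1,g_2]$ in $H_z$, then
\begin{equation}\label{E:FCad}
\bfa^\alpha(m^{-1}S_z)=m^{-k_1}\sum_{g\in H_z\backslash\mathcal E(z,m)}\frac1{\sharp\Gamma_g}\pair{P^\alpha(z)}{\bff_1(g_1)\ot\bff_2(g_2)}.
\end{equation}
For $m=1$ this is the formula of \cite[\S3.7]{HN}. It agrees with \eqref{E:FC}, because ${\rm SO}(D)$ is transitive on the $x$ with $S_x=S_z$ by Witt's theorem, and the stabilizer of $[y_I,y_J]$ in ${\rm SO}(D)$ has order $w_Iw_J/2$. The general case follows on replacing $z$ by $\gamma^{-1}z$ with $\Nr\gamma=m$.

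\subsection{The valuation of the terms}
For $w=w_1\ot w_2$ put $F_w(g_1,g_2)=\bff_{1,w_1}(g_1)\bff_{2,w_2}(g_2)$, and extend linearly in $w$. Call $x\in R_\ell^2$ \emph{regular} if $\det(2S_x)\in\Z_\ell^\x$. By (P1) and the density of $L_{IJ}$ in its completion at $\ell$,
\begin{equation}\label{E:mu}
\mu=\min\{v(F_{P^\alpha(x)}(g_1,g_2)):\ x\in R_\ell^2,\ 0\le\alpha\le2k_2,\ g_1,g_2\in\wh D^\x\},
\end{equation}
and $\mu^{[\ell]}$ is the same minimum over the regular $x$.

Let $\fo\subset R_\ell$ be an \'etale quadratic $\Z_\ell$-algebra. Choose $D\ot\Qlb\simeq{\rm M}_2(\Qlb)$ so that $\fo$ is diagonal, and put
\[\mu_\fo=\min_{|j|\le k_2}\bigl(\mu_1(\bfm_j)+\mu_2(\bfm_{-j})\bigr).\]
By (O1), this number depends only on the isomorphism class of $\fo$.

\begin{prop}\label{P:terms}
\begin{enumerate}
\item We have $\mu^{[\ell]}=\min_\fo\mu_\fo$.
\item We have $\mu\le\mu^{[\ell]}\le\mu+v(\ell^{2k_1}(2k_1)!)$.
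\item If {\rm(W)} holds, then $\mu^{[\ell]}=\mu$. If moreover $\ell\nmid N$ and the $\bff_i$ are primitive, then $\mu=0$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) A binary form of unit discriminant represents a unit. So the regular $x$ are exactly the bases of the lattices $u\fo$ with $u\in R_\ell^\x$ and $\fo$ as above. Since $\fo\ot\cO=\cO E_1\oplus\cO E_2$, the claim follows from (P1)--(P3).

(2) Let $x_0$ be regular and let $x\in R_\ell^2$. Then $x_t=x_0+\ell t(x-x_0)$ is regular for $t\in\Z_\ell$. The function $t\mapsto F_{P^\alpha(x_t)}(g_1,g_2)$ is a polynomial of degree at most $2k_1$, and its values on $\Z_\ell$ have valuation at least $\mu^{[\ell]}$. By Newton interpolation its coefficients have valuation at least $\mu^{[\ell]}-v((2k_1)!)$. Now put $t=1/\ell$.

(3) If $\ell\nmid N$, take the $\bff_i$ primitive. Then $\mu\ge0$, and Lemma~\ref{L:good}(1) gives $\mu_\fo=0$ for the diagonal algebra $\fo$.

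Now let $\ell\mid N$, so that $\ell>k_1$. Choose $\beta\in\lambda$ with $\beta^2=\ell^{\ord_\ell N}$. We can identify $R_\ell$ with the set of matrices $\sm{a}{\beta b}{\beta c}{d}$, where $a,b,c,d\in\Z_\ell$ if $\ell\mid N^+$. If $\ell\mid N^-$, we take instead $a,c$ in the unramified quadratic extension of $\Z_\ell$, with $d=\bar a$ and $b=\bar c$. Let $\fo$ be the diagonal subalgebra. Put
\[\bfb_{ij}=\beta^{|i+j|}\,\bfm_i\ot\bfm_j,\qquad \Lambda=\bigoplus_{|i|\le k_1,\ |j|\le k_2}\cO\,\bfb_{ij}.\]
For $x\in R_\ell^2$, the factor $[u_1x_1,u_1x_2]$ is an $\cO$-combination of $\beta X_1^2$, $X_1Y_1$ and $\beta Y_1^2$. The factors $[u_2,u_1x_1]$ and $[u_2,u_1x_2]$ are $\cO$-combinations of $\beta X_1X_2$, $X_1Y_2$, $Y_1X_2$ and $\beta Y_1Y_2$. Hence $P^\alpha(x)\in\Lambda$.

Let $\Lambda'$ be the span of the translates of the $\bfb_{j,-j}$ under $R_\ell^\x\x R_\ell^\x$. By (P1)--(P3), $\Lambda'\subset\Lambda$. We show that $\Lambda'=\Lambda$, which gives $\mu=\mu_\fo$. By Nakayama's lemma it suffices to show that the image $\bar\Lambda'$ of $\Lambda'$ in $\Lambda/\lambda\Lambda$ contains every $\bfb_{ij}$.

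Up to a unit, the element $\sm{1}{\beta b}{\beta c}{1}$ sends $\bfm_i$ to $(X+\beta cY)^{k_1+i}(Y+\beta bX)^{k_1-i}$. Acting on the first factor, it therefore sends $\bfb_{ij}$ with $i+j\ge0$ to
\begin{equation}\label{E:unip}
\bfb_{ij}+\sum_{s\ge1}\binom{k_1-i}{s}b^s\,\bfb_{i+s,j}+\mathbf 1_{i+j=0}\sum_{s\ge1}\binom{k_1+i}{s}c^s\,\bfb_{i-s,j}\pmod{\lambda\Lambda}.
\end{equation}
Suppose that $\bfb_{ij}\in\bar\Lambda'$, with $i\ge0$ and $i+j\ge0$. We try to deduce that $\bfb_{i+s,j}\in\bar\Lambda'$ for $1\le s\le k_1-i$. The binomial coefficients in the first sum are units, since $k_1-i<\ell$. If $\ell\mid N^+$, it is enough to take $c=0$ and let $b$ run over $\F_\ell$.

If $\ell\mid N^-$, then $b\equiv c^\ell$. So \eqref{E:unip} is a polynomial in $c\in\F_{\ell^2}$ of degree less than $\ell^2$, and its coefficients lie in $\bar\Lambda'$. Since $k_1+i\le2\ell-2$, the two sums can share only the monomial $c^\ell$, and only if $i=-j>0$. In this exceptional case the deduction needs the further vector $\bfb_{i-\ell,j}$, whose indices are both negative.

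The same step is available with the signs of the indices reversed, and with the two factors exchanged. Starting from $\bfb_{00}$, we obtain all $\bfb_{ij}$ with $ij\ge0$ without meeting the exceptional case. After that, the exceptional case is no obstacle. Finally, if $ij<0$, we reach $\bfb_{ij}$ from $\bfb_{-j,j}$ when $|i|\ge|j|$, and from $\bfb_{i,-i}$ when $|i|<|j|$.
\end{proof}

\section{Bessel periods of Yoshida lifts}\label{S:Bessel}

\subsection{CM points}\label{SS:CM}
Let $K$ be an imaginary quadratic field of discriminant $-\Delta_K$ prime to $\ell N$, such that the primes dividing $N^+$ split in $K$ and those dividing $N^-$ are inert. By (O1), every $\fo$ in Proposition~\ref{P:terms} is isomorphic to $O_{K,\ell}$ for some such $K$. Fix an odd prime $p\nmid\ell N$ which splits in $K$, and put $O_n=\Z+p^nO_K$.

By (O1) and the equality $\wh D^\x=D^\x D_p^\x\wh R^\x$, we can embed $K$ in $D$ so that $O_{K,q}\subset R_q$ for all $q\neq p$. For split $q\mid\ell N^+$ we may assume that $K_q$ is the diagonal algebra, after conjugating the identification $D_q={\rm M}_2(\Q_q)$ by an element of $R_q^\x$. Choose $D\ot\Qlb\simeq{\rm M}_2(\Qlb)$ so that $K_\ell$ is diagonal, and put $\varrho(\diag(a,d))=a/d$. Then $\tau(t)\bfm_j=\varrho(t)^j\bfm_j$ for $t\in K_\ell^\x$. Choose $\varsigma\in D_p^\x$ such that $\varsigma^{-1}K_p\varsigma$ is diagonal, and put
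\[\mathbf n(b)=\sm1b01\in D_p^1,\qquad\varsigma_n=\varsigma\,\mathbf n(p^{-n}).\]
Then $K\cap\varsigma_n\wh R\varsigma_n^{-1}=O_n$.

\subsection{Ring class groups and their characters}\label{SS:char}
Let $G=K^\x\wh\Q^\x\backslash\wh K^\x/\wh O_K^{(p)\x}$. For $n\ge1$ let $U_n\simeq1+p^n\Z_p$ be the image of $O_{n,p}^\x$ in $G$. The quotient $G_n=G/U_n$ is the class group of $O_n$. Write $G=G_{\rm tor}\x G'$ with $G_{\rm tor}$ finite and $G'\simeq\Z_p$. Then $U_n\subset G'$ for large $n$.

Since $K^\x\cap\Q_p^\x=\Q^\x$, the group
\begin{equation}\label{E:rat}
\wh K^{(p)\x}/\wh\Q^{(p)\x}\wh O_K^{(p)\x}\simeq\bigoplus_{q\ne p\ \rm split}\Z\ \oplus\bigoplus_{q\mid\Delta_K}\Z/2\Z
\end{equation}
injects into $G$. Its intersection with $G_{\rm tor}$ is thus the group $G_{\rm ram}$ which has the uniformizers $\varpi_q\in K_q$, $q\mid\Delta_K$, as a basis over $\F_2$. For $q\mid N^+$, the element $\varpi_q=\diag(1,q)\in K_q^\x$ has infinite order in $G$.

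We have $\wh O_1^\x\cap K^\x\wh\Q^\x=\wh\Z^\x$. So the character $u\mapsto\varrho(u_\ell)^{-1}$ of $\wh O_1^\x$ extends to a continuous character $\xi:K^\x\wh\Q^\x\backslash\wh K^\x\to\cO^\x$, with values in a finite extension of $\Q_\ell$. For $n\ge2$ let $\mathfrak X_{j,n}$ be the set of characters $\xi^j\chi'$, where $\chi'$ is a character of $G_n$ which is non-trivial on $U_{n-1}$. For $\chi\in\mathfrak X_{j,n}$ define the toric period
\[\Theta(\bff_i,\chi)=\sum_{t\in G_n}\chi(t)\,\bff_{i,\bfm_j}(t\varsigma_n).\]
Each summand depends only on the class of $t\in\wh K^\x$ in $G_n$. The character $\tilde\chi(t)=\chi(t)\varrho(t_\ell)^j$ is trivial on $\wh\Q^\x\wh O_n^\x$.

\subsection{Bessel periods and toric periods}
The following proposition extends the Bessel period formula of \cite[\S4]{HN}, which corresponds to $j=0$.

\begin{prop}\label{P:Bessel}
Let $|j|\le k_2$ and $\chi\in\mathfrak X_{j,n}$. Put $d_q=\ord_qN_1-\ord_qN_2$. Then the number
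\[
2^r\prod_{d_q\neq0}\Bigl(1+\epsilon_q(\bff_1)\epsilon_q(\bff_2)\tilde\chi(\varpi_q)^{d_q}\Bigr)\cdot\Theta(\bff_1,\chi)\,\Theta(\bff_2,\chi^{-1})
\]
is an $\cO$-linear combination of the $\bfa^\alpha(S)$ with $S$ primitive and $\det(2S)=p^{2n}\Delta_K$.
\end{prop}
\begin{proof}
Let $t\in\wh K^\x$. Take a $\Z$-basis $z$ of $K\cap t\wh O_n$, and take $m\in\Q_{>0}$ with $\Nr t\in m\wh\Z^\x$. Then $S_t=m^{-1}S_z$ is primitive, $\det(2S_t)=p^{2n}\Delta_K$, and $H_z$ is the diagonal copy of $K^\x/\Q^\x$.

If $[g_1,g_2]\in\mathcal E(z,m)$, then $g_1^{-1}tg_2$ lies in $\wh R$ and has unit norm, so it lies in $\wh R^\x$. Hence $\mathcal E(z,m)$ consists of the $[tg,g]$ with $g^{-1}\wh O_ng\subset\wh R$. Let $\mathcal C$ be the set of these $g$ modulo $K^\x$ on the left and $\wh R^\x$ on the right. The stabilizer of $[tg,g]$ is $\Gamma_g=(K\cap g\wh Rg^{-1})^\x/\{\pm1\}$, which does not depend on $t$.

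Since $\ell\nmid p\Delta_K$, we have $(t_\ell E_1,t_\ell E_2)=z\kappa$ for some $\kappa\in\GL_2(\cO)$. Also $\Nr(t_\ell)/m$ is a unit. By \eqref{E:FCad} and (P1)--(P3), the number
\[
B(t)=\sum_{g\in\mathcal C}\frac1{\sharp\Gamma_g}\,\varrho(t_\ell)^j\pair{\bfm_j}{\bff_1(tg)}\pair{\bfm_{-j}}{\bff_2(g)}
\]
is an $\cO$-linear combination of the $\bfa^\alpha(S_t)$. It remains to compute the Bessel period $B=\sum_{t\in G_n}\chi(t)B(t)$. Put
\[
\Theta_1(g)=\sum_{t\in G_n}\tilde\chi(t)\pair{\bfm_j}{\bff_1(tg)},\qquad\Theta_2(g)=\sum_{t\in G_n}\tilde\chi(t)^{-1}\pair{\bfm_{-j}}{\bff_2(tg)}.
\]
Then $B=\sum_g(\sharp\Gamma_g)^{-1}\Theta_1(g)\pair{\bfm_{-j}}{\bff_2(g)}$. Moreover $\Theta_1(tg)=\tilde\chi(t)^{-1}\Theta_1(g)$ and $\Theta_2(tg)=\tilde\chi(t)\Theta_2(g)$.

As $\tilde\chi$ is non-trivial on $\wh O_{n-1}^\x$, we have $\Theta_1(g)=0$ unless $K\cap g\wh Rg^{-1}=O_n$. For these $g$ the group $\Gamma_g$ is trivial. By (O1) they form the free $G_n$-orbits of the points $\varsigma_n\eta_\Sigma$, where $\Sigma$ runs over the sets of primes dividing $N$ and $\eta_\Sigma=\prod_{q\in\Sigma}\eta_q$. Thus
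\[B=\sum_\Sigma(\Theta_1\Theta_2)(\varsigma_n\eta_\Sigma).\]

Consider the effect of adding a prime $q$ to $\Sigma$. If $d_q=0$, the summand is multiplied by $\epsilon_q(\bff_1)\epsilon_q(\bff_2)$, which is $1$ by \eqref{LR}. If $d_q\ne0$, then $q\mid N^+$, and $\eta_q$ is the product of $\varpi_q^{\ord_q(N/N_i)}$ with the Atkin--Lehner element of $R_i$. So the summand is multiplied by $\epsilon_q(\bff_1)\epsilon_q(\bff_2)\tilde\chi(\varpi_q)^{d_q}$. Finally, $\Theta_1(\varsigma_n)=\Theta(\bff_1,\chi)$ and $\Theta_2(\varsigma_n)=\Theta(\bff_2,\chi^{-1})$.
\end{proof}

\section{The valuation of Bessel periods}\label{S:toric}

We keep the notation of \S\ref{S:Bessel}. The deep input is the following special case of \cite[Corollary 2.10]{CV}.

\begin{thm}[Cornut--Vatsal]\label{T:CV}
Let $U\subset\wh D^\x$ be an open compact subgroup. Let $\mathcal R\subset\wh K^\x$ be a finite set whose elements are distinct modulo $K^\x\Q_p^\x\wh K^{(p)\x}$. Then the following holds for all large $n$. If $a_0\in\wh K^\x$ and $g_\sigma\in\wh D^\x$ satisfy $\Nr g_\sigma\in\Q_{>0}\Nr(a_0\sigma\varsigma_n)$ for all $\sigma\in\mathcal R$, then there is $a\in\wh K^\x$ with $a\sigma\varsigma_n\in D^\x g_\sigma U$ for all $\sigma\in\mathcal R$.
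\end{thm}

The proof of the next proposition is the argument of \cite{Va}, arranged so that it uses no Galois representation and no condition on $\ell$.

\begin{prop}\label{P:toric}
Let $|j|\le k_i$. For all large $n$ and all $\chi\in\mathfrak X_{j,n}$, we have $v(\Theta(\bff_i,\chi))=\nu_i(\bfm_j)$.
\end{prop}
\begin{proof}
Put $\phi=\bff_{i,\bfm_j}$ and $\Theta=\Theta(\bff_i,\chi)$. Let $E$ be a finite extension of $\Q_\ell$ which contains the $p$-th roots of unity and the values of $\phi$, of $\xi$ and of all characters of $G_{\rm tor}$. Let $p^s$ be the number of $p$-power roots of unity in $E$. By Lemma~\ref{L:nu}, $\nu_i(\bfm_j)$ is finite, so after scaling by $E^\x$ we may assume that it is $0$.

Take $n\ge2s$ so large that $U_{n-s}\subset G'$. The group $U_{n-s}/U_n$ consists of the elements $t_b=\varsigma\diag(1+bp^{n-s},1)\varsigma^{-1}$ with $b\in\Z/p^s\Z$. The map $\psi(b)=\chi(t_b)$ is a faithful additive character, and
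\begin{equation}\label{E:tb}
t_b\varsigma_n\in\varsigma_n\mathbf n(b/p^s)R_p^\x .
\end{equation}
Since $\mathbf n(b/p^s)\in\wh D^1$ and $\sum_b\psi(b)=0$, summing over the cosets of $U_{n-s}$ gives $v(\Theta)\ge0$. Suppose that $v(\Theta)>0$. We shall reach a contradiction for large $n$.

\emph{Step 1: reduction to a short sum.} Write $\chi=\xi^j\chi_0\chi_1$, with characters $\chi_0$ of $G_{\rm tor}$ and $\chi_1$ of $G'$. The degree of $E(\chi_1)/E$ is a power of $p$, hence a unit. The trace of $\chi_1(t)$ to $E$ is zero unless $\chi_1(t)\in E$, that is, unless $t\in G_{\rm tor}\x U_{n-s}$. For $a\in\wh K^\x$ we take the trace of $\chi(a)^{-1}\Theta=\sum_t\chi(t)\phi(at\varsigma_n)$ and use \eqref{E:tb}. With $A=E/(E\cap\lambda)$, we obtain
\begin{equation}\label{E:short}
\sum_{\sigma\in\mathcal R}\chi(\sigma)\,\Phi(a\sigma\varsigma_n)=0\ \text{ in }A\qquad\text{for all }a\in\wh K^\x .
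\end{equation}
Here $\mathcal R\ni1$ is a fixed set of representatives for $G_{\rm tor}/G_{\rm ram}$, and
\[
\Phi=\prod_{q\mid\Delta_K}\bigl(1+\chi(\varpi_q)\,\varpi_q\bigr)\sum_{b\bmod p^s}\psi(b)\,\mathbf n(b/p^s)\cdot\phi,
\]
where group elements act by right translation. As $n$ and $\chi$ vary, only finitely many functions $\Phi$ occur.

\emph{Step 2: $\Phi$ is not $\wh D^1$-invariant modulo $\lambda$.} Let $\mathcal N$ be the module of locally constant functions $D^\x\wh\Q^\x\backslash\wh D^\x\to A$, modulo those which are right $\wh D^1$-invariant. Our scaling makes $\phi$ nonzero in $\mathcal N$.

Let $q\nmid N$, and suppose that the class of a function $\phi'$ is fixed by $\SL_2(\Q_q)$. Then $h\mapsto h\phi'-\phi'$ is a homomorphism from this perfect group to an abelian group. So $\phi'$ itself is fixed, and its class is zero by strong approximation. Now $\SL_2(\Z_q)$ is a maximal subgroup of $\SL_2(\Q_q)$. Hence a nonzero class which is fixed by $R_q^\x$ has stabilizer exactly $\SL_2(\Z_q)$ in $\SL_2(\Q_q)$.

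Let $\phi'$ be such a class. If $q\mid\Delta_K$, then $\varpi_q$ does not normalize $\SL_2(\Z_q)$, so $(1+\chi(\varpi_q)\varpi_q)\phi'\ne0$. If $q=p$, then $\sum_b\psi(b)\mathbf n(b/p^s)\phi'\neq0$. Indeed, otherwise conjugation by $\diag(\Z_p^\x,1)$ would make this sum vanish for every faithful $\psi$, and Fourier inversion would show that $\mathbf n(1/p)$ fixes $\phi'$. The function $\phi$ is fixed by $R_q^\x$ for all $q\mid p\Delta_K$, and operators at different primes commute. Applying them in turn, we find that $\Phi\ne0$ in $\mathcal N$.

\emph{Step 3: conclusion.} By Step 2 there are $g\in\wh D^\x$ and $h\in\wh D^1$ with $\Phi(gh)\ne\Phi(g)$ in $A$. We may assume that $\Nr g\in\Q_{>0}\Nr(a_0\varsigma)$ for some $a_0\in\wh K^\x$. To see this, take $q\mid\Delta_K$. The group $\Q_{>0}\Nr\wh K^\x$ has index two in $\wh\Q^\x$ and does not contain $\Z_q^\x$, while $\Phi$ is fixed by $R_q^\x\cap\varpi_qR_q^\x\varpi_q^{-1}$, whose norms fill $\Z_q^\x$.

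Choose $U$ which fixes the finitely many $\Phi$ as functions with values in $A$. By \eqref{E:rat}, the set $\mathcal R$ satisfies the hypothesis of Theorem~\ref{T:CV}. Apply that theorem twice, with $g_\sigma=a_0\sigma\varsigma_n$ for $\sigma\ne1$, and with $g_1=g$ and $g_1=gh$ respectively. Subtracting the two resulting instances of \eqref{E:short} gives $\Phi(gh)=\Phi(g)$, a contradiction.
\end{proof}

\begin{thm}\label{T:upper}
Let $K$ and $p$ be as in {\rm\S\ref{SS:CM}}, and let $|j|\le k_2$. For every large $n$ there is a primitive $S$ with $\det(2S)=p^{2n}\Delta_K$ and
\[v(\bfa(S))\le v(2^r)+\nu_1(\bfm_j)+\nu_2(\bfm_{-j}).\]
\end{thm}
\begin{proof}
Take $\chi=\xi^j\chi_0\chi_1\in\mathfrak X_{j,n}$. By Propositions~\ref{P:Bessel} and~\ref{P:toric}, it suffices to show that each factor with $d_q\neq0$ in Proposition~\ref{P:Bessel} has valuation at most $0$. Such a factor has the form $1+c\zeta$, where $c$ lies in a finite set independent of $n$, and $\zeta=\chi_1(\varpi_q)^{d_q}$. Since $\varpi_q$ has infinite order in $G$, the order of $\zeta$ is a power of $p$ which tends to infinity with $n$. For each $c$, at most one root of unity $\zeta$ of $p$-power order satisfies $1+c\zeta\in\lambda$.
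\end{proof}

\section{The valuation of Yoshida lifts}\label{S:main}

\subsection{Integrality}

\begin{prop}\label{P:lower}
For every $S$ we have $v(\bfa(S))\ge v(2^r)+\mu-v(24)$. If {\rm(E)} holds, then $v(\bfa(S))\ge v(2^r)+\mu$. If $\ell\nmid\det(2S)$, then $\mu$ may be replaced by $\mu^{[\ell]}$.
\end{prop}
\begin{proof}
We have $\bfa(0)=0$: this is clear if $k_1>0$, and it follows from cuspidality if $k_1=0$. So let $S=S_z$ with $z\neq0$. The $r$ elements $(\eta_q,\eta_q)$ with $q\mid N$ and $d_q=0$ generate a group $\Omega\simeq(\Z/2\Z)^r$ which acts freely on $\mathcal E(z,1)$. By \eqref{LR} it preserves
\[T(g)=\pair{P^\alpha(z)}{\bff_1(g_1)\ot\bff_2(g_2)}.\]
If $\Gamma_g^+$ is the stabilizer of $g\Omega$ in $H_z$, then \eqref{E:FCad} becomes
\[\bfa^\alpha(S)=2^r\sum_{g\in H_z\backslash\mathcal E(z,1)/\Omega}T(g)/\sharp\Gamma^+_g .\]
By \eqref{E:mu}, $v(T(g'))\ge\mu$ for every pair $g'$ which has the same component at $\ell$ as $g$. This holds with $\mu^{[\ell]}$ if $\ell\nmid\det(2S)$, and it is the only property of $\mu$ used below.

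Either projection embeds the finite group $\Gamma_g^+$ in $D^\x/\Q^\x$. It is thus a finite subgroup of ${\rm SO}(3)$ whose elements have order $1,2,3,4$ or $6$, so its order divides $24$. This proves the first bound. It remains to show under (E) that $v(T(g))\ge\mu+v(\sharp\Gamma_g^+)$ for $\ell=3$ and $\ell=2$.

\emph{The case $\ell=3$.} Suppose that $\Gamma_g^+$ has an element of order $3$. It lies in $\Gamma_g$, so it is represented by $(\gamma_1,\gamma_2)$ with $\gamma_i\in g_i\wh R^\x g_i^{-1}$ and $\gamma_1$ a primitive cube root of unity. Let $M$ be the $\cO$-span of the $\bff_1(g')$ with $g'_\ell=g_{1,\ell}$. It is free of finite rank, and it is stable under $\tau(\Z_3[\gamma_1]^\x)$. Put $\mathrm t=1+\tau(\gamma_1)+\tau(\gamma_1)^2$.

Since $e_1=0$, there is a prime $p\equiv1\pmod 3$ with $p\nmid N$ and $p^{-k_1}a_p(f_1)\not\equiv2\pmod\lambda$. Write $p=\pi\bar\pi$ in $\Z[\gamma_1]$. The element $\gamma_1$ permutes the $p+1$ cosets $g_1h\wh R^\x$ in \eqref{E:Hecke}, and it fixes exactly those of $\pi g_1$ and $\bar\pi g_1$. Hence
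\[\bigl(p^{-k_1}a_p(f_1)-\tau(\pi)-\tau(\bar\pi)\bigr)\bff_1(g_1)\in\mathrm tM.\]
The eigenvalues $(\pi/\bar\pi)^j$ of $\tau(\pi)$ are congruent to $1$ modulo $\lambda$, and so are those of $\tau(\bar\pi)$. The operator on the left is therefore an automorphism of $M$, and it commutes with $\mathrm t$. Thus $\bff_1(g_1)=\mathrm tw$ for some $w\in M$. Now $(\gamma_1,\gamma_2)$ fixes $P^\alpha(z)$ and $\gamma_2$ fixes $\bff_2(g_2)$. So $T(g)=3\pair{P^\alpha(z)}{w\ot\bff_2(g_2)}$, as required.

\emph{The case $\ell=2$.} The argument is symmetric in the two forms, so suppose that $\bar\rho_1$ satisfies the extra condition in (E). By Dickson's classification, its image is $\SL_2(\F_{2^s})$ with $s\ge2$, or is dihedral of twice odd order. In the second case the quadratic field cut out by $\bar\rho_1$ is real. In both cases the commutator subgroup of the image contains the image of complex conjugation, and it contains an element of nonzero trace. By the Chebotarev theorem there are infinitely many $p$ with $v(a_p(f_1))=0$ which are inert in any given finite set of imaginary quadratic fields.

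Choose representatives $(\gamma_1,\gamma_2)$ for the non-trivial elements of $\Gamma_g^+$. Take such a prime $p\nmid2N$ for which each $\Z_p[\gamma_1]$ is the unramified quadratic extension of $\Z_p$. Then each $\gamma_1$ fixes only one vertex of the tree of $D_p^\x$, namely that of $g_1$. So $\Gamma_g^+$ acts freely on the $p+1$ classes $[g_1h,g_2]\Omega$, with $h$ as in \eqref{E:Hecke}, and $T$ is constant on its orbits. Therefore $p^{-k_1}a_p(f_1)T(g)=\sum_hT(g_1h,g_2)$ has valuation at least $\mu+v(\sharp\Gamma_g^+)$.
\end{proof}

\subsection{The non-vanishing of Yoshida lifts}

\begin{proof}[Proof of Theorems~\ref{TA} and~\ref{TB}]
By Proposition~\ref{P:terms}(1), we can choose $K$ as in \S\ref{SS:CM} and $|j|\le k_2$ such that $\mu_1(\bfm_j)+\mu_2(\bfm_{-j})=\mu^{[\ell]}$. By Theorem~\ref{T:upper} and Lemma~\ref{L:nu}, there are infinitely many primitive $S$, with $\det(2S)$ pairwise distinct and prime to $\ell$, such that
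\[v(\bfa(S))\le v(2^r)+\mu^{[\ell]}+e_1+e_2.\]
Together with Proposition~\ref{P:lower}, this gives Theorem~\ref{TB}(1). Adding Proposition~\ref{P:terms}(2) and (3), we obtain Theorem~\ref{TB}(3) and Theorem~\ref{TA}.

In Theorem~\ref{TB}(2) we have $\mu\ge0$. So Proposition~\ref{P:lower} gives the integrality, and it gives the vanishing modulo $\lambda$ when $\mu>0$. Suppose that $\mu=0$. It suffices to show that $\mu^{[\ell]}=0$, and we may assume that (W) fails. Then $k_1\ge\ell$ and $v(a_\ell(f_1))>0$.

For $x\in R_\ell^2$ we have $P^0(x)=Q^{k_1}$, where $Q=[u_1x_1,u_1x_2]$ is a binary quadratic form of discriminant $-\det(2S_x)$. If $x$ is not regular, then $Q$ is a multiple of the square of a linear form modulo $\ell$. So $\mu_1(Q^{k_1})>0$ by Lemma~\ref{L:good}(2). The minimum in \eqref{E:mu} is therefore attained at a regular $x$.
\end{proof}

\subsection{Eisenstein primes}\label{SS:Eis}
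For a form $\bfg$ of level $\wh R^\x$ with values in $W_k$, put
\[
\mathcal W(\bfg)=\sum_{n\ge0}c(n)q^n=\sum_I\frac1{w_I}\sum_{y\in L_{II}/\Z}\pair{[u_1y,u_1]^k}{\bfg(y_I)}\,q^{4\Nr y-(\Tr y)^2}.
\]

\begin{lm}\label{L:SK}
If $\ell\ge5$ and $N$ is square-free, then $v(\theta_{\bfg\ot1})=v(\mathcal W(\bfg))$.
\end{lm}
\begin{proof}
In this proof $\bfa(S)$ denotes a coefficient of $\theta_{\bfg\ot1}$. We have $\bfa(0)=2c(0)\sum_Jw_J^{-1}$. Let $S\ne0$ be the matrix of $as^2+bst+a't^2$. After a change of basis we may assume that $a>0$. Put $n=4aa'-b^2$.

In \eqref{E:FC}, collect the $x$ according to $y=x_1x_2^*\in L_{II}$, and note that $x_2=y^*x_1/a$. This gives
\[
\bfa(S)=2\sum_I\frac1{w_I}\sum_{\substack{y\in L_{II}\\ \Tr y=b,\ \Nr y=aa'}}m(y)\,\pair{[u_1y,u_1]^k}{\bfg(y_I)}.
\]
Here $m(y)$ is the number of cosets $g\wh R^\x$ with $g\in\wh R$, $\Nr g\in a\wh\Z^\x$ and $y_I^{-1}y^*y_Ig\in a\wh R$; the coset attached to $(J,x_1)$ is that of $g=y_I^{-1}x_1y_J$. The $y$ in the sum correspond bijectively to the elements of $L_{II}/\Z$ of discriminant $-n$. If $a=1$, then $m(y)=1$ and $\bfa(S)=2c(n)$. Hence $v(\theta_{\bfg\ot1})\le v(\mathcal W(\bfg))$.

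Conversely, if $n=0$, then $y\in\Z$ and $\bfa(S)\in\Z\,c(0)$. Let $n>0$. The integer $m(y)$ is unchanged when $y_I^{-1}yy_I$ is conjugated by the normalizer of $\wh R$. By (O2) it depends only on $S$ and on the largest integer $d$ which divides $y$ in $L_{II}/\Z$. So $\bfa(S)$ is an integral combination of the numbers $d^kc^*(n/d^2)$, where $c^*$ is defined like $c$ with primitive vectors only. Since $c(n)=\sum_dd^kc^*(n/d^2)$, the $c^*$ are integral combinations of the $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TC}]
Here $\mu=0$. We have $\nu_i(\bfm_0)=\delta_i$: for $k_i>0$ this is Lemma~\ref{L:good}(3), and for $k_i=0$ it follows from $\wh D^\x=D^\x\wh D^1\wh R^\x$. Apply Theorem~\ref{T:upper} with $j=0$, and with $K$ split at $\ell$ if $\ell\nmid N$. Together with Proposition~\ref{P:lower}, it gives
\begin{equation}\label{E:sandwich}
0\le v(\theta)\le\delta_1+\delta_2 .
\end{equation}
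This proves (1).

Let $k_2=0$, and write $\equiv$ for congruence modulo the elements of valuation at least $\delta_1+\delta_2$. The weights in \eqref{E:FC} are units, so congruences between terms pass to the lifts. Let $c_2$ be a value of $\bff_2$.

If $k_1>0$, then $\delta_1=0$ and $\bff_2\equiv c_2$. Hence $\theta\equiv c_2\theta_{\bff_1\ot1}\equiv\theta_{\bfg\ot1}$.

If $k_1=0$, let $c_1$ be a value of $\bff_1$. Then
\[\bff_1(g_1)\bff_2(g_2)\equiv c_2\bff_1(g_1)+c_1\bff_2(g_2)-c_1c_2 .\]
The main involution is an isometry from $L_{IJ}$ onto $L_{JI}$, so $\theta_{1\ot\bff_2}=\theta_{\bff_2\ot1}$. Thus $\theta\equiv\theta_{\bfg'\ot1}$ with $\bfg'=c_2\bff_1+c_1\bff_2-c_1c_2$, and taking $g_1=g_2$ above shows that $\bfg'\equiv\bfg$.

In both cases $\theta\equiv\theta_{\bfg\ot1}$. Now (2) follows from \eqref{E:sandwich} and Lemma~\ref{L:SK}.
\end{proof}

\subsection{Examples}
In the following examples $N_1=N_2=N^-$ is a prime, and the $\bff_i$ are primitive.

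\begin{ex}\label{Ex389}
Let $N=389$ and $\ell=97$. Let $f_1$ be the newform of the elliptic curve of conductor $389$. It has $a_{389}(f_1)=1$ and $L(f_1,1)=0$. For a weight two newform of prime level, the Waldspurger lift vanishes exactly when the central value does (\cite{Gr}, \cite{BS90}). So $\theta_{\bff_1\ot1}=0$ by Lemma~\ref{L:SK}.

The numerator of $(389-1)/12$ is $97$. By \cite{Ma} there is a weight two newform $f_2$ of level $389$ with $a_{389}(f_2)=1$ and $a_p(f_2)\equiv1+p\pmod\lambda$ for $p\neq389$. In prime level, the free module on the ideal classes of $R$ is locally free of rank one over the Hecke algebra at an Eisenstein maximal ideal (\cite[Theorem 0.5]{Em}, building on \cite{Ma}). So the Eisenstein eigenspace of functions modulo $\lambda$ is one-dimensional, and $\bff_2$ is congruent to a constant $c_2$.

The pair satisfies \eqref{LR}, $\ell>2k_1$ and $\ell\nmid2N$, and $\theta\ne0$ by Theorem~\ref{TB}(3). Nevertheless $\theta\equiv c_2\theta_{\bff_1\ot1}=0\pmod\lambda$.
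\end{ex}

\begin{ex}\label{ExSharp}
Let $N=11$, let $f_2=\sum a_nq^n$ be the newform of weight two, and let $\ell\ge7$ with $\ell\ne11$. Then $\bar\rho_2$ is irreducible and ramified at $11$. The series $\sum na_nq^n$ is a cuspidal eigenform modulo $\ell$ of weight $\ell+3$. After multiplication by the Eisenstein series $E_{\ell-1}\equiv1$, it has weight $2\ell+2$. By \cite[Lemme 6.11]{DS}, its eigenvalues lift to those of an eigenform $f_1$ of weight $2\ell+2$ on $\Gamma_0(11)$.

The representation $\bar\rho_1=\bar\rho_2\ot\omega$ is irreducible and ramified at $11$, so $f_1$ is new. We have $k_1=\ell$ and $a_\ell(f_1)\in\lambda$. Also $a_{11}(f_1)\equiv11^{\ell}a_{11}(f_2)\pmod\lambda$, which gives \eqref{LR}.

Every binary quadratic form $Q$ over $\F_\ell$ is a combination of squares of linear forms. So $Q^\ell$ is a combination of their $2\ell$-th powers, and Lemma~\ref{L:good}(2) gives $\mu>0$. Hence $\theta\equiv0\pmod\lambda$.
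\end{ex}

\begin{ex}\label{Ex2}
Let $N=11$ and $\ell=2$, and let $f_1=f_2$ be the newform of weight two. Its residual representation is irreducible, so $e_1=e_2=0$, but it is induced from $\Q(\sqrt{-11})$. There are two ideal classes, with $w_I=4$ and $6$, and $\bff_1$ takes the values $2$ and $-3$ on them. Here $r=1$ and $\mu=0$. Formula \eqref{E:FC} gives $\bfa(\diag(1,0))=2(4/4+9/6)=5$, so $2^{-r}\theta$ is not integral.
\end{ex}

\end{document}
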